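# The equivariant minimal model program for Kähler threefolds by counting preimages

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zhong proved that a $\mathbb Q$-factorial terminal compact Kähler threefold with an int-amplified endomorphism has an equivariant minimal model program ending in a $Q$-torus. We give a short proof of the full statement. It rests on one elementary estimate: a proper analytic subset contains few of the iterated preimages of any point. No earlier result on endomorphisms is quoted, and the uniformization theorem for canonical singularities is replaced by the classical one for orbifolds.

## 1. Introduction

A *variety* is a reduced and irreducible compact Kähler space, and curves are irreducible. An *endomorphism* is a surjective holomorphic self-map $f$. It is *int-amplified* if $f^*\xi-\xi$ is a Kähler class for some Kähler class $\xi$. A *$Q$-torus* is a normal variety with a finite cover by a complex torus that is étale in codimension one. By convention a point is a $Q$-torus, its canonical class is pseudo-effective, and its identity map is int-amplified.

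**Theorem** (Zhong [Zho21, Theorem 1.5]). *Let $f$ be an int-amplified endomorphism of a normal $\mathbb Q$-factorial compact Kähler threefold $X$ with at worst terminal singularities. After replacing $f$ by a positive power, there are a $Q$-torus $Y$, a morphism $X\to Y$, and a minimal model program over $Y$,*
$$X=X_1\dashrightarrow X_2\dashrightarrow\cdots\dashrightarrow X_r=Y,$$
*such that $f$ descends to an endomorphism $f_i$ of each $X_i$. Each step is a divisorial contraction, a flip or a Mori fibre contraction of a $K_{X_i}$-negative extremal ray. Moreover:*

1. *If $K_X$ is pseudo-effective, then $X=Y$ is a $Q$-torus.*
2. *Otherwise each $f_i$ is int-amplified, each $X_i\to Y$ is an equidimensional morphism all of whose fibres are irreducible and rationally connected, and $X_{r-1}\to Y$ is a Mori fibre contraction.*

### Previous proofs

For projective varieties of any dimension, the result is due to Meng and Zhang [MZ18] for polarized endomorphisms and to Meng [Men20] for int-amplified ones. They build on [NZ10], [Zha10] and [GKP16].

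Zhong adapted their method to Kähler threefolds, using the uniformization theorem of Graf and Kirschner [GK20]. His addendum [Zho23] treats klt threefolds by the same argument, using the uniformization theorem of Claudon, Graf and Guenancia.

Matsumura and Zhong [MaZ26] recently obtained, in every dimension, a fibration of a quasi-étale cover over a torus. They bypass the equivariant program, using positivity of tangent sheaves and the existence of minimal models in numerical dimension zero.

### What is new

The statement is Zhong's, and our contribution is a simpler proof. Let $d=\deg f$. We show that there is $q>1$ such that every proper analytic subset $A$ satisfies
$$\#\bigl(A\cap f^{-m}(x)\bigr)\le C_A\,(d/q)^m\qquad\text{for all points }x\text{ and all }m\ge0. \tag{$*$}$$
This estimate gives the periodicity needed to make each step equivariant. It also replaces the following parts of the known proof.

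| Step | In [Zho21] | Here |
|---|---|---|
| Rationally connected quotient of dimension $\le1$ | Meng's theorem is quoted | Covered by the general argument |
| $Y$ is a $Q$-torus | Chern classes on singular spaces and [GK20] | By $(*)$, $Y$ is an orbifold, so Yau's theorem applies |
| $Y$ has no proper totally invariant subvariety | Lifting to the Albanese closure | Directly from $(*)$ |
| The program is defined over $Y$ | Extension of meromorphic maps to $Q$-tori, and rigidity | There are no flips unless $Y$ is a point |
| Properties of all fibres | Lemmas quoted from [MZ18] | Every fibre is the image of a general one |

Several ideas are borrowed, although we prove them in the form we need.

- Counting preimages to control exceptional sets is classical in complex dynamics [BD01], [DS03].
- Lemma 1 is due to Meng and Zhong.
- The hyperplane argument and the descent to flips in Proposition 4 come from [MZ18, Lemma 6.2] and [Zha10, Lemma 3.6].
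- Nakayama and Zhang [NZ10, §3] used local fundamental groups and the scaling of $c_2$ for polarized endomorphisms.
- That fibres map onto fibres is used in [MZ18] and [CMZ20].
- For non-projective $X$, the absence of flips was deduced from the theorem in [Zho23].

## 2. Background

The letter $C$ denotes positive constants, independent of $m$ and $x$, which may change from line to line.

### Kähler classes

Let $N^1(X)$ be the real Bott–Chern group $H^{1,1}_{\rm BC}(X)$; see [HP16, §3]. A class is *nef* if its sum with every Kähler class is Kähler. We write $\alpha\le\beta$ if $\beta-\alpha$ is nef. Nef classes pull back to nef classes and have nonnegative intersection numbers. We use three standard facts, where $n=\dim X$.

**(K1)** If $X$ is normal, then $N^1(X)$ is finite-dimensional, and the Kähler cone is open with closure the nef cone. A nonzero pseudo-effective class $\alpha$, in particular a nonzero nef class, satisfies $\alpha\cdot\eta^{n-1}>0$ for every Kähler class $\eta$. Pull-back by a surjective morphism of normal varieties is injective, as one sees on resolutions.

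Hence $f^*$ is bijective for any endomorphism $f$ of a normal variety. Some $f^*\alpha$ is then Kähler, so $f$ is finite. By normality it is also open.

**(K2)** If $f$ is a finite surjective morphism of normal varieties and $f^*\alpha$ is Kähler, then $\alpha$ is Kähler. Indeed, averaging over the fibres gives continuous strictly plurisubharmonic local potentials for $\alpha$. These can be smoothed by Richberg's method [Var89].

**(K3)** Let $\sigma:W\to X$ be a bimeromorphic morphism of varieties, $\xi$ a Kähler class on $X$, and $\gamma\in N^1(W)$. There is $C$ such that
$$\gamma\cdot\alpha_1\cdots\alpha_{n-1}\le C\,\sigma^*\xi\cdot\alpha_1\cdots\alpha_{n-1}\qquad\text{for all nef classes }\alpha_j \text{ on } W.$$
Indeed, by Hironaka we may assume that $W$ is smooth and $\sigma$ is a composition of blow-ups. Then $\sigma^*\xi-D$ is Kähler for some effective $\mathbb R$-divisor $D$, and $\gamma\le C(\sigma^*\xi-D)$ for large $C$.

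Now let $f$ be an int-amplified endomorphism of an $n$-dimensional variety, not necessarily normal. Fix a Kähler class $\xi$ and $q>1$ with $f^*\xi\ge q\xi$. As $f^*\xi$ is Kähler, $f$ is finite. Let $d$ be its degree, and put $\xi_m=(f^m)^*\xi$. Then $\xi_m\ge q^m\xi$, so
$$\xi^{n-k}\cdot\xi_m^k\ \le\ q^{-m}\,\xi_m^n\ =\ (d/q)^m\,\xi^n\qquad(0\le k<n). \tag{1}$$
Iterates of $f$ are int-amplified, and so are their restrictions to invariant subvarieties.

**Lemma 1.** *Let $f$ be an endomorphism of a normal variety $X$.*

*(a) $f$ is int-amplified if and only if $(f^*)^{-m}\to0$ on $N^1(X)$.*

*(b) Let $\pi:X\to Z$ be a morphism onto a normal variety, and $g$ an endomorphism of $Z$ with $\pi f=g\pi$. If $f$ is int-amplified, so is $g$. The converse holds if $\pi$ is bimeromorphic.*

*Proof.* Let $\eta$ be any Kähler class on $X$. The classes $(f^*)^{-m}\eta$ are Kähler by (K2). If $(f^*)^{-m}\to0$, the convergence is exponential. Then $\xi=\sum_{m\ge1}(f^*)^{-m}\eta$ is Kähler and $f^*\xi-\xi=\eta$, so $f$ is int-amplified.

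Next suppose that $\pi$ is bimeromorphic and $g^*\zeta\ge q\zeta$, with $\zeta$ Kähler and $q>1$. Put $\beta=\pi^*\zeta$ and $\eta_m=(f^m)^*\eta$. By (K3) and the inequality $\beta\le q^{-m}(f^m)^*\beta$,
$$\bigl((f^*)^{-m}\eta\bigr)\cdot\eta^{n-1}=d^{-m}\,\eta\cdot\eta_m^{n-1}\le Cd^{-m}\,\beta\cdot\eta_m^{n-1}\le Cq^{-m}\,\beta\cdot\eta^{n-1}.$$
So $(f^*)^{-m}\eta\to0$ by (K1). Kähler classes span $N^1(X)$, hence $(f^*)^{-m}\to0$. This proves the converse in (b), and taking $\pi=\mathrm{id}$ completes (a). The rest of (b) follows from (a) and the injectivity of $\pi^*$. ∎

### The ordinary minimal model program

We use the following results, which do not involve an endomorphism.

Let $X$ be a $\mathbb Q$-factorial terminal compact Kähler threefold. There is a sequence
$$X=X_1\dashrightarrow\cdots\dashrightarrow X_r=Y \tag{2}$$
of divisorial contractions, flips and Mori fibre contractions of $K_{X_i}$-negative extremal rays, with $K_Y$ pseudo-effective. If $K_X$ is pseudo-effective we take $r=1$. Otherwise the last step is a Mori fibre contraction. Each $X_i$ is Kähler, and is a $\mathbb Q$-factorial terminal threefold, a klt surface, a smooth curve or a point.

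The sources are as follows. If $K_X$ is not pseudo-effective, then $X$ is uniruled [Bru06]. If its rationally connected quotient is a surface, then [HP15, Theorem 1.1] gives (2), with $Y$ a non-uniruled klt surface. Otherwise $H^2(X,\mathcal O_X)=0$, so $X$ is projective and $N^1(X)$ is its Néron–Severi space. In that case one runs Mori's program [Mor88], [KM98] to a Mori fibre space, and repeats on the base until the canonical class is pseudo-effective.

Each extremal contraction $\pi:X_i\to Z$ occurring here is projective with connected fibres, and $-K_{X_i}$ is $\pi$-ample. The target $Z$ is a normal Kähler variety with rational singularities. In addition:

**(M1)** The subspace $\pi^*N^1(Z)$ is a hyperplane of $N^1(X_i)$. A $\mathbb Q$-line bundle of degree zero on the contracted curves is $\mathbb Q$-linearly trivial locally over $Z$. See [KM98, 3.7 and 3.17], [HP16, Proposition 8.1], [DH24, Lemma 2.6] and [Nak87].

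**(M2)** If $\pi$ is small, its flip $\pi^+:X^+\to Z$ is the unique small projective modification from a normal variety whose canonical class is $\mathbb Q$-Cartier and relatively ample [KM98, 6.2 and 6.4]. Its exceptional locus is a nonempty finite union of curves. They are rational because $R^1\pi^+_*\mathcal O_{X^+}=0$.

## 3. Counting preimages

In this section $X$ is an $n$-dimensional variety, not necessarily normal, and $f$ is int-amplified. The symbols $d,q,\xi,\xi_m$ are as in (1).

**Lemma 2.** *Every proper analytic subset $A\subset X$ satisfies $(*)$.*

*Proof.* We may assume that $A$ is irreducible of dimension $k<n$. Let $A_m=f^m(A)$, and let $e_m$ be the degree of $A\to A_m$. Passing to normalizations shows that the fibre over $x$ has at most $e_m$ points for each local branch of $A_m$ at $x$. There are at most $\operatorname{mult}_xA_m$ branches.

Lelong's inequality, applied in finitely many charts of $X$, bounds the multiplicity of any subvariety at any point by a fixed multiple of its volume. Hence
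$$\#\bigl(A\cap f^{-m}(x)\bigr)\le e_m\operatorname{mult}_xA_m\le Ce_m\,\xi^k\cdot A_m=C\,\xi_m^k\cdot A .$$

Blow up $A$ and resolve. This gives a manifold $W$ with a Kähler class $\kappa$, a bimeromorphic morphism $\sigma:W\to X$, and a prime divisor $D$ with $\sigma(D)=A$. Let $c>0$ be the $\kappa$-volume of a general fibre of $D\to A$. Apply (K3) $n-k$ times, and then (1):
$$c\,\xi_m^k\cdot A=D\cdot\kappa^{n-k-1}\cdot(\sigma^*\xi_m)^k\le C\,\xi^{n-k}\cdot\xi_m^k\le C(d/q)^m.\qquad ∎$$

Call a subset $E\subset X$ *saturated* if $f^{-m}(f^m(E))=E$ for all $m\ge0$. Since $f$ is surjective, the sets $f^j(E)$ are then saturated too.

**Lemma 3.** *Let $E$ be a saturated analytic subset, and $F$ a component of $E$ of maximal dimension. Then $f^{j+s}(F)=f^j(F)$ for some $j\ge0$ and $s\ge1$.*

*Proof.* We use induction on $n$, and may assume $E\ne X$. Put $\nu_m(x)=d^{-m}\,\#f^{-m}(x)$, and choose proper analytic subsets $B_m$ such that $\nu_m=1$ outside $B_m$. Each point of $f^{-m}(x)\setminus B_1$ has $d$ preimages, so Lemma 2 applied to $B_1$ gives
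$$\nu_{m+1}(x)\ge\nu_m(x)-Cq^{-m}.$$
Choose $l$ with $C\sum_{m\ge l}q^{-m}\le\frac12$. Then $\nu_m\ge\frac12$ outside $B_l$ for all $m\ge l$.

On the other hand, if $x\in f^m(E)$, then $f^{-m}(x)\subset E$. So $\nu_m(x)\le Cq^{-m}$ by Lemma 2 applied to $E$. Hence there is $m_0$ with $f^m(E)\subset B_l$ for all $m\ge m_0$.

Let $W\subset B_l$ be the Zariski closure of $\bigcup_{m\ge m_0}f^m(E)$. The descending chain $W\supset f(W)\supset\cdots$ stabilizes, and $f$ permutes the components of its limit. So some $f^j(F)$ lies in a subvariety $V\ne X$ with $f^s(V)=V$ for some $s\ge1$. The set $V\cap f^j(E)$ is saturated for $f^s|_V$, and $f^j(F)$ is one of its components of maximal dimension. The induction hypothesis now applies. ∎

## 4. Every step is equivariant

**Proposition 4.** *Let $X_i\dashrightarrow X_{i+1}$ be a step of (2), and $f$ an int-amplified endomorphism of $X_i$. Then a positive power of $f$ descends to an int-amplified endomorphism of $X_{i+1}$.*

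*Proof.* Write $X=X_i$, let $\pi:X\to Z$ be the extremal contraction, and put $H=\pi^*N^1(Z)$. Regard curves as nonzero linear forms on $N^1(X)$. Since $Z$ is Kähler, a curve is contracted exactly when it vanishes on the hyperplane $H$.

Let $E$ be the union of the contracted curves. It is analytic, being the union of the positive-dimensional fibres. We check that it is saturated. Let $\Gamma$ be a contracted curve and suppose $f^m(x)\in f^m(\Gamma)$. Since $f^m$ is finite and open, there is a curve $\Gamma'\ni x$ with $f^m(\Gamma')=f^m(\Gamma)$. By the projection formula and the bijectivity of $f^*$, the forms $\Gamma$ and $\Gamma'$ are proportional. So $\Gamma'$ is contracted and $x\in E$.

Let $F$ be a component of $E$ of maximal dimension $k$. Consider the nonzero polynomial
$$P(\alpha)=\alpha^k\cdot F$$
on $N^1(X)$. It vanishes on $H$ because $\dim\pi(F)<k$. By Lemma 3, the polynomials $P\circ(f^*)^{j+s}$ and $P\circ(f^*)^j$ are proportional for some $j\ge0$ and $s\ge1$. Hence so are $P\circ(f^*)^s$ and $P$. Thus $(f^*)^s$ permutes the finitely many hyperplanes on which $P$ vanishes. After replacing $f$ by a power, we have $f^*H=H$.

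Now $f$ sends contracted curves to contracted curves. The fibres of $\pi$ are connected and projective, so $\pi f$ is constant on them. Therefore $\pi f=g\pi$ for an endomorphism $g$ of $Z$, which is int-amplified by Lemma 1. This finishes the proof unless the step is a flip.

Suppose it is a flip $\pi^+:X^+\to Z$. Let $X'$ be the normalization of the main component of the base change of $\pi^+$ by $g$. Its projections $h:X'\to X^+$ and $\pi':X'\to Z$ satisfy $\pi^+h=g\pi'$. The map $h$ is finite, $\pi'$ is a small modification, and $h^*K_{X^+}$ is $\pi'$-ample.

Both $K_X$ and $f^*K_X$ are negative on the contracted curves. By (M1) there is a rational $\lambda>0$ with $f^*K_X\sim_{\mathbb Q}\lambda K_X$ locally over $Z$. Outside sets of codimension two, $X$, $X'$ and $X^+$ are identified and $h$ is $f$. Hence $h^*K_{X^+}\sim_{\mathbb Q}\lambda K_{X'}$ locally over $Z$.

So $K_{X'}$ is $\mathbb Q$-Cartier and $\pi'$-ample, and $X'=X^+$ over $Z$ by (M2). Thus $h$ is an endomorphism of $X^+$ covering $g$. It is int-amplified by Lemma 1(b). ∎

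## 5. The end product

Consider the following condition on a normal variety.

**(F)** Every point has a connected open neighbourhood $U$ with $\pi_1(U_{\rm reg})$ finite.

All the varieties in (2) satisfy it. Klt surface singularities are quotient singularities [KM98, 4.18]. A terminal threefold germ is the quotient of a smooth germ or an isolated hypersurface singularity by a cyclic group acting freely off the origin (Reid; see [KM98, 5.39]). The link of a three-dimensional isolated hypersurface singularity is simply connected [Mil68, Theorem 5.2].

We use three classical facts about a compact Kähler orbifold of dimension $n\ge2$.

- If its real first Chern class vanishes, every orbifold Kähler class contains a Ricci-flat metric. This is Yau's theorem; see [Cam04, §4] or [Fau19].
- For a Ricci-flat Kähler metric $\omega$, one has $c_2(\omega)\wedge\omega^{n-2}=a_n|\mathrm{Rm}|^2\omega^n$ pointwise. Here $\mathrm{Rm}$ is the curvature tensor and $a_n>0$ [Kob87, IV.4].
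- If the metric is flat, the orbifold is the quotient of $\mathbb C^n$ by a discrete cocompact group of holomorphic isometries [BH99, III.$\mathcal G$.1]. By Bieberbach's theorem, the translations in this group form a lattice of finite index.

**Proposition 5.** *Let $Y$ be a normal variety satisfying (F), with $K_Y$ $\mathbb Q$-Cartier and pseudo-effective. Let $g$ be an int-amplified endomorphism of $Y$.*

*(a) For each $y\in Y$ and each proper analytic subset $A$, some iterated preimage of $y$ lies outside $A$.*

*(b) $Y$ is a $Q$-torus.*

*Proof.* We may assume $n=\dim Y\ge1$. Use the notation of (1) for $g$.

*Step 1: $g$ is étale over $Y_{\rm reg}$.* Write $K_Y=(g^m)^*K_Y+R_m$, where $R_m\ge0$ is the ramification divisor. By (1),
$$d^m\,K_Y\cdot\xi^{n-1}\le K_Y\cdot\xi_m^{n-1}\le C\,\xi\cdot\xi_m^{n-1}\le C(d/q)^m .$$
So $K_Y\cdot\xi^{n-1}\le0$, and $K_Y=0$ in $N^1(Y)$ by (K1). Then $R_m\cdot\xi^{n-1}=0$, so $R_m=0$. By purity of the branch locus, every $g^m$ is étale over $Y_{\rm reg}$.

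*Step 2: proof of (a).* Take $U\ni y$ as in (F), and let $N=|\pi_1(U_{\rm reg})|$. Each connected component of $g^{-m}(U)$ is normal, maps onto $U$, and restricts to a connected covering of $U_{\rm reg}$. Its degree over $U$ is therefore at most $N$. Hence
$$\#g^{-m}(y)\ge d^m/N .$$
By Lemma 2, at most $C(d/q)^m$ of these points lie in $A$. Taking $m$ large proves (a).

*Step 3: $Y$ is an orbifold.* By (a), some $y'\in g^{-m}(y)$ is a smooth point. Let $U'$ be the component of $g^{-m}(U)$ containing it. Extend the universal covering of $U_{\rm reg}$ to a finite normal Galois cover $\widetilde U\to U$. This cover factors through $U'$, and $\widetilde U\to U'$ is étale in codimension one. By purity, $\widetilde U$ is smooth above $y'$.

So every point of $Y$ has a chart $u:B\to B/G\subset Y$, where $B\subset\mathbb C^n$ is a ball and $G$ is a finite unitary group acting freely in codimension one.

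The map $g$ lifts to local biholomorphisms of these charts. Indeed, a ball minus an analytic set of codimension at least two is simply connected, so $g$ lifts there by Step 1. The lift extends by Hartogs' theorem. Its Jacobian has no zeros in codimension one, hence none at all.

*Step 4: $\xi$ contains an orbifold Kähler metric.* Let $\omega_0\in\xi$ be a Kähler form on the complex space $Y$. In a chart, $u^*\omega_0$ is semipositive with null space $\ker du$.

Take finitely many charts covering $Y$, with coordinates $z_j$, and a subordinate smooth partition of unity $\chi_j$ on the complex space $Y$. Put $\varphi=\sum\chi_j|z_j|^2$. The differential and the Levi form of $\chi_j\circ u$ vanish on $\ker du$, so $dd^c\varphi$ is positive there. By compactness, $\omega_0+\varepsilon\,dd^c\varphi$ is an orbifold Kähler metric for small $\varepsilon>0$.

*Step 5: $Y$ is flat.* If $n=1$, then $Y$ is an elliptic curve by Step 1. Let $n\ge2$, and let $\omega\in\xi$ be the Ricci-flat orbifold metric. By Step 3, $\omega_m=(g^m)^*\omega$ is also an orbifold Kähler metric. So $(g^m)^*c_2(\omega)=c_2(\omega_m)$ is cohomologous to $c_2(\omega)$, and
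$$d^m\!\int_Y c_2(\omega)\wedge\omega^{n-2}=\int_Y c_2(\omega)\wedge\omega_m^{n-2}\le C\!\int_Y\omega^2\wedge\omega_m^{n-2}\le C(d/q)^m .$$
The first inequality holds because $C\omega^2-c_2(\omega)$ is a positive form for large $C$. The second is (1).

Dividing by $d^m$ and letting $m\to\infty$ gives $\mathrm{Rm}=0$. So $Y$ has a finite orbifold covering by a torus. This covering is étale in codimension one because the charts are. ∎

## 6. Proof of the theorem

Take the sequence (2). By Proposition 4, after replacing $f$ by a power, $f$ descends to an int-amplified endomorphism $f_i$ of each $X_i$. Put $g=f_r$. By Proposition 5, $Y$ is a $Q$-torus. This proves assertion 1. It remains to show that the program is defined over $Y$ and to describe the fibres.

**General fibres.** Consider any $i$ for which $p:X_i\to Y$ is a morphism, and write $F_y=p^{-1}(y)$ with its reduced structure. Outside a proper analytic subset $\Delta\subset Y$, the fibres are irreducible and rationally connected of dimension $e=\dim X_i-\dim Y$.

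This follows by descending induction along (2). A bimeromorphic step changes the general fibre bimeromorphically. The general fibre of a Mori fibre contraction is a klt Fano variety, so it is rationally connected [QZ06]. Finally, a projective fibration with rationally connected base and general fibre has rationally connected total space [GHS03].

**Fibres map onto fibres.** We claim that
$$f_i(F_y)=F_{g(y)}\qquad\text{for every }y\in Y. \tag{3}$$
If neither $y$ nor $g(y)$ lies in $\Delta$, this holds because $f_i$ is finite and both fibres are irreducible of dimension $e$.

In general, let $x\in F_{g(y)}$, and choose $x_j\to x$ with $p(x_j)\notin\Delta\cup g(\Delta)$. Since $g$ is open, there are $y_j\to y$ with $g(y_j)=p(x_j)$. By the first case, $x_j=f_i(z_j)$ for some $z_j\in F_{y_j}$. Any limit point $z$ of the $z_j$ lies in $F_y$ and satisfies $f_i(z)=x$. This proves (3).

**All fibres.** Given $y\in Y$, Proposition 5(a) provides $y'\notin\Delta$ with $g^m(y')=y$. By (3), $F_y=f_i^m(F_{y'})$. So every fibre of $p$ is irreducible and rationally connected of dimension $e$.

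**The program is defined over $Y$.** This is trivial if $Y$ is a point. If $\dim Y>0$, we show that (2) contains no flip.

Suppose it does, and let $\pi^+:X_i\to Z$ be the flipped side of the last flip. All later steps are morphisms, so $p:X_i\to Y$ is a morphism and (3) applies. Let $E^+$ be the exceptional locus of $\pi^+$.

Since $f_i$ is finite and open, $f_i^{-1}(E^+)$ is a union of curves. These are contracted by $\pi^+$, because $f_i$ covers a finite endomorphism of $Z$. Thus $f_i^{-1}(E^+)\subset E^+$.

By (3), if $F_{g(y)}$ meets $E^+$, then so does $F_y$. Hence the nonempty analytic set $p(E^+)$ contains all iterated preimages of its points. Proposition 5(a) forces $p(E^+)=Y$. By (M2), $Y$ is then a rational curve. This is a contradiction, since a one-dimensional $Q$-torus is an elliptic curve.

So in all cases every $X_i\to Y$ is a morphism and the program is over $Y$. The description of the fibres therefore applies to every $i$, which proves assertion 2. ∎

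**Remark.** Proposition 5 holds in every dimension. Condition (F) is trivial for manifolds. It holds for klt singularities by Braun's theorem [Bra21], in the analytic form [FO25, Theorem 2.4]. With that extra input, Proposition 5 also recovers [Zho21, Theorem 1.4(i), (ii)] and the klt characterization of $Q$-tori in [Zho23]. The proof of the theorem above does not need it.
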